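\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\mfE}{{\mathfrak E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sM}{{\mathsf M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Large time existence for a floating object]{Large time existence for the Boussinesq equations with a freely floating object and ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

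\begin{document}

\begin{abstract}
We consider the one dimensional Boussinesq-Abbott system coupled with a partially immersed object in free vertical motion. Beck and Lannes solved this problem on a time interval that may shrink with the dispersive parameter $\kappa$. We prove that the solution exists on $[0,T/\eps]$, where $\eps$ is the nonlinearity parameter and $T$ does not depend on $(\eps,\kappa)\in(0,1]^2$. The data are arbitrary subcritical $H^2$ data whose discharge is continuous at the contact points. No other compatibility condition is imposed, so that the return to equilibrium problem is covered. We deduce the convergence to the nonlinear shallow water model as $\kappa\to0$. We also show that the time scale $1/\eps$ is optimal for our uniform estimates, and that the Lipschitz norm of the solution is in general not uniformly bounded.
\end{abstract}

\maketitle

\section{Introduction}

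\subsection{General setting}

A standard model for long waves over a flat bottom is the Boussinesq-Abbott system. In dimensionless variables it reads
\begin{equation}\label{BA}
\begin{cases}
\dt\zeta+\dx q=0,\\
(1-\kappa^2\dx^2)\dt q+\dx f(\zeta,q)=0,
\end{cases}
\qquad f(\zeta,q)=\zeta+\eps\Big(\frac{\zeta^2}{2}+\frac{q^2}{h}\Big),
\end{equation}
where $\zeta$ is the surface elevation, $q$ the discharge and $h=1+\eps\zeta$ the depth. The parameters $\eps$ and $\kappa$ measure nonlinearity and dispersion, and $\kappa=0$ gives the nonlinear shallow water equations. Nonlinear effects need a time of order $1/\eps$ to develop, so this is the time scale on which solutions should be constructed. For Boussinesq systems without boundary, this was done in \cite{SX,Burtea}.

\medbreak

A floating object can be included in such models by the method of Lannes \cite{Lannes}. The resulting hyperbolic problem for $\kappa=0$ was solved by Iguchi and Lannes \cite{IL}. For $\kappa>0$, boundary layers and fast oscillations appear at the contact points. Bresch, Lannes and M\'etivier \cite{BLM} controlled them for times of order $1/(\eps+\kappa^2)$ in the case of a \emph{fixed} object, and for a variant of \eqref{BA} whose transmission conditions can be made linear. Their data lie in $H^{n+1}\times H^{n+2}$, $n\geq5$, and satisfy approximate compatibility conditions up to order $n$.

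The problem for \eqref{BA} and an object in free vertical motion was derived by Beck and Lannes \cite{BL}. They proved local well-posedness on a time interval depending on $(\eps,\kappa)$. They also obtained two uniform estimates: one on the time scale $1/\eps$, conditional on a $W^{1,\infty}$ bound for $(\zeta,q)$, and one for the linearized equations on the time scale $\eps^{-1/2}$. They left uniform well-posedness for future work, and asked whether the control of the traces at the contact points forces the shorter time scale. This question is recorded as open by Bocchi \cite{Bocchi}. The existence times obtained for related configurations in \cite{Bocchi} and by Beck, Contentin and Martaud \cite{BCM} are not uniform as $\kappa\to0$, and both papers expect that compatibility conditions like those of \cite{BLM} are needed for this limit.

\medbreak

We prove here that the solution of the problem of \cite{BL} exists on $[0,T/\eps]$, uniformly in the whole range $(\eps,\kappa)\in(0,1]^2$, and that these compatibility conditions are not needed (Theorem \ref{main}). The data are only required to be in $H^2$. In particular, the traces do not limit the lifespan of the nonlinear problem to $\eps^{-1/2}$.

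For such ill-prepared data the contact points emit a kink, and second derivatives have size $\kappa^{-1/2}$ in $L^2$. Moreover, the $W^{1,\infty}$ bound assumed in \cite{BL} can fail (Proposition \ref{noLip}). We replace it by a bound on the time derivatives of $q$ and of the total momentum flux $p=f(\zeta,q)+\kappa^2\dt^2\zeta$. At each point, $\zeta$ is a fast nonlinear oscillator driven by $(p,q)$; this structure was used in \cite{BLM}, and for the traces in \cite{BL,BLW}. Our proof rests on three observations.
\begin{itemize}
\item For fixed $(p,q)$, the force on the object is stationary with respect to $\zeta$ at the equilibrium of this oscillator. It therefore depends only quadratically on the oscillations.
\item The boundary flux in the energy estimate for $\dx(\zeta,q)$ is, to leading order, the derivative of a trace energy with the good sign.
\item Energy estimates give $3/2$ derivatives in $L^2$, which misses the required sup norm bound by a logarithm. This loss is removed by using characteristics below the frequency $(\eps/\kappa^2)^{1/3}$ and dispersion above it.
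\end{itemize}
We also use three known techniques: normal forms \cite{Shatah}, dispersive estimates on frequency dependent time intervals \cite{BC,Tataru,KT}, and testing against approximate solutions \cite{IT}.

\subsection{Organization of the paper}

Section \ref{sectpb} contains the equations, the main theorem and a reformulation on the half-line. The proof is a bootstrap argument. Its $L^2$ part is carried out in Section \ref{sectUE} and its $L^\infty$ part in Section \ref{sectdisp}. The limit $\kappa\to0$ and the two optimality statements are the subject of Section \ref{sectlim}.

\subsection{Notations}

The object lies above $(-\ell,\ell)$, and $\cE=\RR\setminus[-\ell,\ell]$. We set
$$
\jump{u}=u(\ell)-u(-\ell),\qquad \av{u}=\tfrac12\big(u(\ell)+u(-\ell)\big).
$$
Subscripts $t$ and $x$ denote derivatives, and so do dots for functions of time alone. The $L^r$ norm in space is written $|\cdot|_r$, and
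$$
\|(\eta,w)\|^2=|\eta|_2^2+|w|_2^2+\kappa^2|w_x|_2^2 .
$$
The inequality $|u|_\infty^2\leq2|u|_2|u_x|_2$ is used without mention. We write $U=(\zeta,q)$ and
$$
a=\partial_\zeta f=h-\eps^2\frac{q^2}{h^2},\qquad b=\partial_qf=2\eps\frac qh .
$$
Since $\eps f$ is a smooth function of $\eps U$, one has $d^kf=O(\eps^{k-1})$ for $k\geq 1$ when $\eps U$ and $1/h$ are bounded.

\section{The wave-structure equations and the main result}\label{sectpb}

The model is recalled in \S\ref{secteq} and the main theorem is stated in \S\ref{sectmain}. In \S\ref{secthalf} we put the equations in the form used in the proof, and in \S\ref{sectdata} we estimate the time derivatives at $t=0$.

\subsection{The transmission problem}\label{secteq}

We fix $\ell>0$ and an even continuous function $h_{\rm eq}:[-\ell,\ell]\to(0,1]$, the depth under the object at equilibrium. Let $\delta(t)$ be the vertical displacement of the object, $h_{\rm w}=h_{\rm eq}+\eps\delta$ the depth under it, and $Q(t)$ the mean discharge under it. Given the buoyancy parameter $\tau_{\rm buoy}\geq0$, set
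\begin{gather*}
\alpha(\eps\delta)=\frac1{2\ell}\int_{-\ell}^\ell\frac{1}{h_{\rm w}},\qquad
\beta(\eps\delta)=\frac1{4\ell}\int_{-\ell}^\ell\frac{x^2}{h_{\rm w}^2},\\
\tau(\eps\delta)^2=\tau_{\rm buoy}^2+\frac1{2\ell}\int_{-\ell}^\ell\frac{x^2}{h_{\rm w}}+\frac{\kappa^2}{h_{\rm w}(\ell)} .
\end{gather*}
The wave-structure problem \cite[Theorem 3.1]{BL} consists of \eqref{BA} on $\cE$, with
\begin{equation}\label{trans}
\av{q}=Q,\qquad\jump{q}=-2\ell\dot\delta,
\end{equation}
and
\begin{equation}\label{ODE}
\begin{cases}
\alpha\dot Q+\eps\alpha'\dot\delta Q=-\frac1{2\ell}\jump{\zeta+{\mathfrak G}},\\[2pt]
\tau^2\ddot\delta+\delta-\eps\beta\dot\delta^2-\frac\eps2\alpha'Q^2=\av{\zeta+{\mathfrak G}},
\end{cases}
\qquad{\mathfrak G}=\eps\frac{q^2}{2h^2}-\frac{\kappa^2}{h}q_{xt},
\end{equation}
where the coefficients are evaluated at $\eps\delta$. We write $Z=(Q,\delta,\dot\delta)$.

We shall use the following local result \cite[Theorem 3.3]{BL}. Let $\kappa>0$, and let the data belong to $H^1(\cE)\times H^2(\cE)\times\RR^3$ and satisfy \eqref{trans}, $\inf h>0$ and $\inf h_{\rm w}>0$. Then there is a unique maximal solution, which is $C^\infty$ on $[0,T^*)$ with values in this space. If $T^*<\infty$, then $|(U,1/h)|_\infty+|Z|+|1/h_{\rm w}|_\infty$ is unbounded on $[0,T^*)$.

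\subsection{Statement of the main result}\label{sectmain}

Recall that $p=f(U)+\kappa^2\zeta_{tt}$.

\begin{theorem}\label{main}
Let $M,c_0>0$. There are $T,C>0$, depending only on $M$, $c_0$, $\ell$ and $h_{\rm eq}$, with the following property. Let $(\eps,\kappa)\in(0,1]^2$, and let the data $U^{\rm in}\in H^2(\cE)^2$ and $Z^{\rm in}\in\RR^3$ satisfy \eqref{trans} and
\begin{equation}\label{hyp}
|U^{\rm in}|_{H^2}+|Z^{\rm in}|+\tau_{\rm buoy}\leq M,\qquad h^{\rm in}\geq c_0,\qquad a^{\rm in}\geq c_0,\qquad h_{\rm w}^{\rm in}\geq c_0 .
\end{equation}
Then the solution of \eqref{BA}, \eqref{trans}, \eqref{ODE} exists on $[0,T/\eps]$. On this interval one has $h,a,h_{\rm w}\geq c_0/2$ and
\begin{equation}\label{est1}
|U|_\infty+\|U\|+\|U_t\|+|Z|+|\dot Z|+\kappa^{1/2}\big(\|U_{tt}\|+\|U_x\|\big)\leq C,
\end{equation}
and moreover
\begin{equation}\label{est2}
\eps\int_0^{T/\eps}|(p_t,q_t)|_\infty^2\,{\rm d}t\leq C.
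\end{equation}
\end{theorem}

\begin{remark}
The condition $a\geq c_0$ says that the flow is subcritical. It is also assumed in \cite[Theorem 3.5]{BL}. If $\eps$ is small in terms of $M$ and $h_{\rm eq}$, the three lower bounds in \eqref{hyp} hold automatically with $c_0=\frac12\min h_{\rm eq}$.
\end{remark}

\begin{remark}
In the return to equilibrium problem, $U^{\rm in}=0$ and $Z^{\rm in}=(0,\delta^{\rm in},0)$ with $\delta^{\rm in}\neq0$. At $t=0$ one has $\dx f(U)=0$ while $\ddot\delta$ is of order one, so the first order compatibility condition is violated. The theorem applies to these data.
\end{remark}

\begin{remark}
The theorem is about the nonlinear problem. We neither use nor extend the estimate of \cite[Theorem 3.5]{BL} for the linearization around an arbitrary state.
\end{remark}

\subsection{Reformulation on the half-line}\label{secthalf}

For $x>0$, set
$$
\zeta_\pm(t,x)=\zeta(t,\pm(\ell+x)),\qquad q_\pm(t,x)=\pm q(t,\pm(\ell+x)).
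$$
From now on $\zeta=(\zeta_+,\zeta_-)$ and $q=(q_+,q_-)$. Products and nonlinear functions are taken componentwise, and $\int$ denotes the integral over $\RR^+$ summed over the two components. The system \eqref{BA} becomes
\begin{equation}\label{sys}
\zeta_t+q_x=0,\qquad q_t+p_x=0,\qquad p=f(U)+\kappa^2\zeta_{tt}.
\end{equation}
With $\one=(1,1)^{\rm T}$ and ${\bf e}=(1,-1)^{\rm T}$, the conditions \eqref{trans} read
$$
g:=q_{|x=0}=-\ell\dot\delta\one+Q{\bf e},\qquad\mbox{so that}\quad\one\cdot g=-2\ell\dot\delta .
$$
Since $-\kappa^2q_{xt}=p-f(U)$, we have $\zeta+{\mathfrak G}=p+\eps{\mathcal B}$, where
\begin{equation}\label{defB}
{\mathcal B}(\zeta,p,q)=\frac{\zeta^2/2-\zeta p}{h}-\frac{q^2}{2h^2},\qquad\partial_\zeta{\mathcal B}=\frac{f(U)-p}{h^2}.
\end{equation}
Thus \eqref{ODE} is equivalent to
\begin{equation}\label{bc0}
\sM\dot g+p-\delta\one=\eps({\bf n}-{\mathcal B})\quad\mbox{at }x=0,
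\end{equation}
where
$$
\sM(\eps\delta)=\frac{\tau^2}{2\ell}\one\one^{\rm T}+\frac{\ell\alpha}{2}{\bf e}{\bf e}^{\rm T},\qquad
{\bf n}=-\big(\beta\dot\delta^2+\tfrac12\alpha'Q^2\big)\one-\ell\alpha'\dot\delta Q\,{\bf e}.
$$
The matrix $\sM$ is symmetric positive definite. Let $\sM_0=\sM(0)$. Multiplying \eqref{bc0} by $\sM_0\sM^{-1}$, we get
\begin{equation}\label{bc}
\sM_0\dot g+p-\delta\one=\eps G(\zeta,p,g,\delta)\quad\mbox{at }x=0,
\end{equation}
with $G=\eps^{-1}(I-\sM_0\sM^{-1})(p-\delta\one)+\sM_0\sM^{-1}({\bf n}-{\mathcal B})$. This function is \emph{uniformly smooth}: it is bounded with all its derivatives, uniformly in $(\eps,\kappa)$, when its arguments are bounded and $h,h_{\rm w}\geq c_0/2$. By \eqref{defB},
\begin{equation}\label{null}
\partial_\zeta G=O(|p-f(U)|).
\end{equation}

As in \cite{BLM,BL}, let $R_0$ and $R_1$ be the inverses of $1-\kappa^2\dx^2$ with Dirichlet and Neumann conditions. They are contractions of $L^2$ and $L^\infty$, and $\kappa\dx R_j$ is a contraction of $L^2$. Since $\zeta_{tt}=p_{xx}$ and $p_x=-\dot g$ at $x=0$,
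\begin{equation}\label{res}
p=R_1f(U)+\kappa\dot g\,e^{-x/\kappa},\qquad q_t=-R_0\dx f(U)+\dot g\,e^{-x/\kappa}.
\end{equation}
When the first formula is inserted in \eqref{bc0}, the matrix in front of $\dot g$ becomes $\sM+\kappa\,{\rm diag}(1/h)\geq\sM$. Hence, as in \cite[Theorem 3.2]{BL},
\begin{equation}\label{Gam}
\dot g=\Gamma\big(\zeta,R_1f(U),g,\delta\big)_{|x=0}
\end{equation}
with $\Gamma$ uniformly smooth. Together with $\zeta_t=-q_x$, these formulas recast the problem as an ODE in $H^1\times H^2\times\RR^3$.

\subsection{The initial data}\label{sectdata}

We denote by $C_0$ any constant depending only on $M$, $c_0$, $\ell$ and $h_{\rm eq}$. The defect of compatibility is ${\mathsf m}=\dot g(0)+\dx f(U^{\rm in})_{|x=0}$. For $\kappa\leq s\leq1$, we regularize $U_t(0)$ at scale $s$ by setting
$$
V^s=(\eta^s,w^s)=\big(-q^{\rm in}_x,\,-\dx f(U^{\rm in})+{\mathsf m}e^{-x/s}\big),\qquad\mbox{so that}\quad w^s(0)=\dot g(0).
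$$

\begin{lemma}\label{lemdata}
At $t=0$ one has
\begin{gather*}
\|U\|+\|U_t\|+\|U_x\|+\kappa^{1/2}\|U_{tt}\|+|(U_t,p_t)|_\infty+|(\dot g,\ddot g)|\leq C_0,\\
|V^s|_\infty\leq C_0,\qquad|U_t-V^s|_2+s|V^s_x|_2\leq C_0s^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{Gam} and \eqref{res}, $|\dot g|+|U_t|_2+|U_t|_\infty\leq C_0$. For $F\in H^1$, the function $u=R_0F-F+F(0)e^{-x/\kappa}$ belongs to $H^1_0$ and solves $u-\kappa^2u_{xx}=\kappa^2F_{xx}$, so that $|u|_2+\kappa|u_x|_2\leq2\kappa|F_x|_2$. For $F=\dx f(U^{\rm in})$ we have $q_t=w^\kappa-u$. This gives the bounds on $V^s$ and $|U_t|_{H^1}\leq C_0\kappa^{-1/2}$. Consequently $|\dt f(U)|_\infty\leq C_0$ and $|\dt f(U)|_{H^1}\leq C_0\kappa^{-1/2}$. The bounds on $\ddot g$, $p_t$ and $q_{tt}$ follow by differentiating \eqref{Gam} and \eqref{res} in time, and $\zeta_{tt}=-q_{tx}$.
\end{proof}

\section{Uniform energy estimates}\label{sectUE}

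We set up the bootstrap in \S\ref{sectboot} and split $\zeta$ into a slow and a fast part in \S\ref{sectslow}. Two identities are given in \S\ref{sectid}. They are applied to the first derivatives in \S\ref{sectfirst}, and to second derivatives and second differences in time in \S\ref{sectsecond}.

\subsection{The bootstrap assumptions}\label{sectboot}

Choose $r_0=r_0(M,c_0)\in(0,c_0/4)$ so that $h,a\geq c_0/2$ at every state $U$ such that $\eps|U-U^{\rm in}(x)|\leq2r_0$ for some $x$. Let
$$
\Lambda(t)=1+|(p_t,q_t)(t)|_\infty .
$$
We shall choose a large constant $K$, then a small $\nu\in(0,1)$, and finally a small $T\in(0,1)$. Until \S\ref{sectend} we suppose that
\begin{equation}\label{small}
\eps\kappa\leq\nu^4,
\end{equation}
and that the following bounds hold on $[0,t_*]$, where $0<t_*<T^*$ and $t_*\leq T/\eps$:
\begin{gather}
\eps|U-U^{\rm in}|_\infty+\eps|\delta-\delta^{\rm in}|\leq r_0,\label{B1}\\
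\|U\|+\|U_t\|+|(\delta,g,\dot g)|+\kappa^{1/2}\big(\|U_{tt}\|+\|U_x\|\big)\leq K,\label{B2}\\
|U_t(t)-U_t(t')|_2\leq K|t-t'|^{1/2},\label{B3}\\
\eps\int_0^{t_*}\Lambda^2\leq\nu^2.\label{B4}
\end{gather}

\begin{notation}
The constants implied in $\lesssim$ and $O(\cdot)$ may depend on $K$, $M$, $c_0$, $\ell$ and $h_{\rm eq}$, and on no other parameter. The constants $C_0$ do not depend on $K$. We always take $\nu$ small enough in terms of $K$; for instance, a term $O(\nu)$ is bounded by $1$.
\end{notation}

By \eqref{small} and \eqref{B4}, for every interval $I\subset[0,t_*]$,
\begin{equation}\label{L1}
\eps\kappa^{1/4}\leq\nu,\qquad\eps\int_I\Lambda\leq\nu\min(\nu,|I|^{1/2}).
\end{equation}

\subsection{Slow and fast parts of the surface elevation}\label{sectslow}

Let $z=\kappa^2\zeta_{tt}=p-f(U)$. Since $z_t=-\kappa^2q_{ttx}$ and $z_x=-q_t-a\zeta_x-bq_x$, the bound \eqref{B2} gives
\begin{equation}\label{estz}
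|z|_2+\kappa|z_t|_2\lesssim\kappa^{3/2},\qquad|z_x|_2\lesssim\kappa^{-1/2},\qquad|z|_\infty\lesssim\kappa^{1/2}.
\end{equation}
As $\eps|z|_\infty\lesssim\nu$ and $\partial_\zeta f\geq c_0/2$, there is a unique $\zeta^\flat$ such that $\eps|\zeta^\flat-\zeta|\leq r_0$ and
$$
f(\zeta^\flat,q)=p .
$$
We set $U^\flat=(\zeta^\flat,q)$, write $h^\flat,a^\flat,b^\flat$ for the values of $h,a,b$ at $U^\flat$, and define
$$
y=\zeta-\zeta^\flat,\qquad\omega=\sqrt{a^\flat},\qquad Y=\kappa y_t+i\omega y .
$$
Note that $|y|\leq C_0|z|$, $c_0/2\leq a^\flat\leq C_0$ and $|b^\flat|\leq C_0$. Taylor's formula gives
\begin{equation}\label{taylor}
f(U)=f(U^\flat)+a^\flat y+\eps{\mathsf k}y^2+\eps^2{\mathsf r}y^3,
\end{equation}
where ${\mathsf k}$ is a smooth function of $\eps U^\flat$ and ${\mathsf r}$ a smooth function of $(\eps U^\flat,\eps y)$. Below, $G$ is evaluated along the solution at $x=0$.

\begin{lemma}\label{lemslow}
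The following estimates hold on $[0,t_*]$:
\begin{gather}
|(U,U^\flat,p)|_\infty+|(U^\flat_t,U^\flat_x,p_t)|_2\lesssim1,\qquad|a^\flat-1|+|b^\flat|\lesssim\eps,\label{s1}\\
|U^\flat_t|_\infty\lesssim\Lambda\lesssim\kappa^{-1/4},\qquad|U^\flat_x|\lesssim\Lambda+|y_t|,\label{s2}\\
|Y|_2\lesssim\kappa^{3/2},\qquad|Y|_\infty\lesssim\kappa^{1/2},\qquad|U_t|_\infty\lesssim\kappa^{-1/2},\label{s3}\\
|(p_{tt},U^\flat_{tt})|_2\lesssim\kappa^{-1/2},\qquad|(p_{tt},U^\flat_{tt})|_\infty\lesssim\kappa^{-1},\label{s4}\\
|G|\lesssim1,\qquad|\dot G|+|\ddot g|\lesssim\Lambda,\qquad|\ddot G|\lesssim\kappa^{-1},\label{s5}\\
|\kappa^2y_{tt}+a^\flat y|_\infty+|\kappa Y_t-i\omega Y|_\infty\lesssim\kappa.\label{s6}
\end{gather}
\end{lemma}

\begin{proof}
{\bf Step 1.} The slow part. By \eqref{sys}, \eqref{B2} and \eqref{estz}, the pair $(p,q)$ is $O(1)$ in $H^1$, and $(p_t,q_t)$ is $O(1)$ in $L^2$ and $O(\kappa^{-1/2})$ in $H^1$. Thus $\Lambda\lesssim\kappa^{-1/4}$, and $p$, $q$ and $f(U)$ are bounded. So is $\zeta$, because $f=\frac12(1+h)\zeta+\eps q^2/h$. The rest of \eqref{s1} and \eqref{s2} follows from
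\begin{equation}\label{dflat}
a^\flat\zeta^\flat_t=p_t-b^\flat q_t,\qquad a^\flat\zeta^\flat_x=-q_t+b^\flat\zeta_t .
\end{equation}

\noindent{\bf Step 2.} The fast part. Differentiating $z=f(U^\flat)-f(U)$, we get
\begin{equation}\label{zt}
z_t=-ay_t+O(\eps\Lambda|y|),
\end{equation}
so that $|Y|_2\lesssim\kappa^{3/2}$. The function $v=(|\zeta_t|-|\zeta^\flat_t|_\infty)_+$ satisfies $v\leq|y_t|$ and $|v_x|\leq|q_{xx}|$. Therefore $|v|_\infty^2\lesssim\kappa^{1/2}\kappa^{-3/2}$. It follows that $\zeta_t$ and $y_t$ are $O(\kappa^{-1/2})$, which proves \eqref{s3}.

\noindent{\bf Step 3.} Second derivatives. By \eqref{null}, $\partial_\zeta G=O(\kappa^{1/2})$. Since $\zeta_t=O(\kappa^{-1/2})$, we get $|\dot G|\lesssim\Lambda$, and then $|\ddot g|\lesssim\Lambda$ by \eqref{bc}. Since $\zeta_{tt}=O(\kappa^{-3/2})$, we also get $|\ddot G|\lesssim\kappa^{-1}+|p_{tt}|_\infty$. Next, $\dt^2f(U)$ is $O(\kappa^{-1/2})$ in $L^2$. Hence $R_1\dt^2f(U)$ is $O(\kappa^{-1/2})$ in $L^2$ and $O(\kappa^{-1})$ in $L^\infty$. Differentiating \eqref{bc} and \eqref{res} twice, we find
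$$
(\sM_0+\kappa I)\dddot g=O(\kappa^{-1})+O(\eps\kappa|\dddot g|).
$$
By \eqref{small}, $|\dddot g|\lesssim\kappa^{-1}$. The bounds on $p_{tt}$ and $\ddot G$ follow. Those on $q_{tt}$ come from \eqref{B2}, and those on $\zeta^\flat_{tt}$ from \eqref{dflat}. Finally, \eqref{taylor} gives $\kappa^2y_{tt}+a^\flat y=-\kappa^2\zeta^\flat_{tt}+O(\eps y^2)$, and $\kappa Y_t-i\omega Y=\kappa^2y_{tt}+a^\flat y+i\kappa\omega_ty$. This proves \eqref{s6}.
\end{proof}

\subsection{An energy identity and a normal form}\label{sectid}

We use the energy
$$
\mfE(\eta,w)=\frac12\int\big(a^\flat\eta^2+w^2+\kappa^2w_x^2\big),
$$
which is equivalent to $\|(\eta,w)\|^2$ with constants $C_0$.

\begin{lemma}\label{lemnrj}
Let $(\eta,w,\pi)$ be smooth in time with values in $L^2\times H^1\times H^1$, and let
$$
\eta_t+w_x=0,\qquad w_t+\pi_x=0,\qquad\pi=a^\flat\eta+b^\flat w+\kappa^2\eta_{tt}+S .
$$
Then
$$
\frac{d}{dt}\mfE(\eta,w)=\big(w\cdot\pi-\tfrac12b^\flat w\cdot w\big)_{|x=0}-\int S\eta_t+O\big(\eps\Lambda\|(\eta,w)\|^2\big).
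$$
\end{lemma}

\begin{proof}
One has $\int ww_t=(w\cdot\pi)_{|x=0}-\int\pi\eta_t$. Substituting for $\pi$ and integrating $b^\flat ww_x$ by parts gives the identity, with the remainder $\frac12\int(a^\flat_t\eta^2-b^\flat_xw^2)$. We conclude by \eqref{s2} and $\int|y_t|w^2\leq|y_t|_2|w|_2|w|_\infty\lesssim\|(\eta,w)\|^2$.
\end{proof}

Let $L$ be a derivative or a finite difference in time, with constant coefficients, and set
$$
\mfE_L=\mfE(LU)+\tfrac12\sM_0Lg\cdot Lg+\ell(L\delta)^2,\qquad S_L=Lf(U)-a^\flat L\zeta-b^\flat Lq .
$$
We apply the lemma to $(L\zeta,Lq,Lp)$ and use \eqref{bc} and $\one\cdot g=-2\ell\dot\delta$. This gives
\begin{equation}\label{EL}
\frac{d}{dt}\mfE_L=-\int S_L\,L\zeta_t+O\big(\eps\Lambda\|LU\|^2+\eps|Lg|^2+\eps|Lg||LG|\big).
\end{equation}
Terms that are cubic in the fast part cannot be estimated directly, but they are not resonant.

\begin{lemma}\label{lemNF}
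Let $\kappa\dt Y_j=i\omega_jY_j+F_j$ for $j=1,2,3$, where each $\omega_j$ is, up to sign, a translate in time of $\omega$. Then $\Omega=\omega_1+\omega_2+\omega_3$ satisfies $|\Omega|\gtrsim1$. For any function $c$, with $\tilde c=c/(i\Omega)$,
$$
\frac c\kappa Y_1Y_2Y_3=\dt(\tilde c\,Y_1Y_2Y_3)-\tilde c_tY_1Y_2Y_3-\frac{\tilde c}{\kappa}\big(F_1Y_2Y_3+Y_1F_2Y_3+Y_1Y_2F_3\big).
$$
\end{lemma}

\begin{proof}
By \eqref{s2} and \eqref{L1}, $\omega(t,x)=\omega(0,x)+O(\nu^2)$. Hence $|\Omega|\geq\omega(0,x)-O(\nu^2)$. The identity is the Leibniz rule.
\end{proof}

\subsection{Estimates on the first derivatives}\label{sectfirst}

\begin{proposition}\label{prop1}
On $[0,t_*]$, one has
$$
\|U\|+\|U_t\|+|(\delta,g,\dot g)|+\kappa^{1/2}\|U_x\|\leq C_0 .
$$
\end{proposition}

\begin{proof}
{\bf Step 1.} Control of $U$ and $U_t$. For $L={\rm Id}$, we have $|S_L|_2\lesssim\eps$. For $L=\dt$,
\begin{equation}\label{St}
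S_{\dt}=(a-a^\flat)\zeta_t+(b-b^\flat)q_t,\qquad|S_{\dt}|_2\lesssim\eps|y|_2|U_t|_\infty\lesssim\eps\kappa .
\end{equation}
In both cases, \eqref{EL} and \eqref{s5} give $\frac{d}{dt}\mfE_L=O(\eps\Lambda)$. Thus $\mfE_L\leq C_0$ by Lemma \ref{lemdata} and \eqref{L1}.

\noindent{\bf Step 2.} The boundary terms for $U_x$. We apply Lemma \ref{lemnrj} to
$$
(\eta,w,\pi)=(\zeta_x,q_x,p_x)=(\zeta_x,-\zeta_t,-q_t),\qquad S=(a-a^\flat)\eta+(b-b^\flat)w .
$$
By \eqref{s1} and \eqref{s3}, the boundary terms equal $\zeta_t\cdot\dot g+O(\eps/\kappa)$. Let $A=\frac12\one\cdot\zeta_{|x=0}-\delta$ and $B={\bf e}\cdot\zeta_{|x=0}$. Since $p=\zeta+\kappa^2\zeta_{tt}+O(\eps)$, the projections of \eqref{bc} on $\one$ and ${\bf e}$ are
$$
(\tau(0)^2-\kappa^2)\ddot\delta=A+\kappa^2\ddot A+O(\eps),\qquad
2\ell\alpha(0)\dot Q=-B-\kappa^2\ddot B+O(\eps).
$$
Here $\tau(0)^2-\kappa^2\geq\ell^2/3$, because $h_{\rm eq}\leq1$. At $x=0$ we therefore have
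$$
\zeta_t\cdot\dot g=-2\ell(\dot A+\dot\delta)\ddot\delta+\dot B\dot Q=-\frac{d}{dt}\mfE_{\rm tr}+O(\eps\kappa^{-1/2}),
$$
where
$$
\mfE_{\rm tr}=\ell\,\frac{A^2+\kappa^2\dot A^2}{\tau(0)^2-\kappa^2}+\ell\dot\delta^2+\frac{B^2+\kappa^2\dot B^2}{4\ell\alpha(0)}\geq0,\qquad\mfE_{\rm tr}(0)\leq C_0 .
$$

\noindent{\bf Step 3.} The source term for $U_x$. We have
$$
|S-2\eps{\mathsf k}y\eta|_2\lesssim\eps|y|_\infty^2|\eta|_2+\eps|y|_\infty|w|_2\lesssim\eps\kappa^{1/2},\qquad|\eta_t|_2\lesssim\kappa^{-3/2}.
$$
Hence
$$
\frac{d}{dt}\big(\mfE(U_x)+\mfE_{\rm tr}\big)=-2\eps\int{\mathsf k}y\eta\eta_t+O(\eps\Lambda/\kappa).
$$
Let ${\mathcal Y}=\kappa\eta_t+i\omega\eta$. Then $|{\mathcal Y}|_2\lesssim\kappa^{-1/2}$, and
$$
\kappa{\mathcal Y}_t-i\omega{\mathcal Y}=\pi-b^\flat w-S+i\kappa\omega_t\eta
$$
is $O(1)$ in $L^2$. The product ${\mathsf k}y\eta\eta_t$ is a sum of terms $\frac c\kappa Y_1Y_2Y_3$, with $Y_1\in\{Y,\overline Y\}$, $Y_2,Y_3\in\{{\mathcal Y},\overline{\mathcal Y}\}$, and $c$ a smooth function of $\eps U^\flat$. By Lemma \ref{lemNF}, \eqref{s3} and \eqref{s6},
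$$
\eps\int{\mathsf k}y\eta\eta_t=\frac{d}{dt}{\mathcal N}+O(\eps\Lambda/\kappa),\qquad|{\mathcal N}|\lesssim\eps\kappa^{-1/2}\leq\nu/\kappa .
$$
Integrating in time, we obtain $\mfE(U_x)\leq C_0+O(\nu/\kappa)\leq C_0/\kappa$.
\end{proof}

\subsection{Second order estimates in time}\label{sectsecond}

\begin{proposition}\label{prop2}
On $[0,t_*]$, one has
$$
\|U_{tt}\|\leq C_0\kappa^{-1/2},\qquad|U_t(t)-U_t(t')|_2\leq C_0|t-t'|^{1/2}.
$$
\end{proposition}

\begin{proof}
Let $D_su(t)=u(t+s)-2u(t)+u(t-s)$. We treat two operators at once:
\begin{itemize}
\item[(a)] $L=\kappa^2\dt^2$ on $[0,t_*]$; in this case we set $s=\kappa$ and $\Lambda_*=\Lambda$;
\item[(b)] $L=D_s$ on $[s,t_*-s]$, where $\kappa\leq s\leq\min(1,t_*/2)$; in this case we set
$$
\Lambda_*(t)=\Lambda(t-s)+\Lambda(t)+\Lambda(t+s)+\frac1s\int_{t-s}^{t+s}\Lambda .
$$
\end{itemize}
In both cases $\eps\int\Lambda_*^2\,{\rm d}t\lesssim\nu^2$. The first three steps prove that
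\begin{equation}\label{claim}
|\mfE_L(t)-\mfE_L(t')|\lesssim\nu s^3 .
\end{equation}

\noindent{\bf Step 1.} Reduction to the source term. By \eqref{B2} and \eqref{B3}, $\|LU\|\lesssim s^{3/2}$; in case (b) we use here that
\begin{equation}\label{Dsq}
\kappa|D_sq_x|_2\leq2\kappa s\sup_t|\zeta_{tt}|_2 .
\end{equation}
By \eqref{s5}, $|Lg|\lesssim s^2\Lambda_*$ and $|LG|\lesssim s\Lambda_*$. The remainder in \eqref{EL} is thus $O(\eps\Lambda_*^2s^3)$, which is enough for \eqref{claim}. By \eqref{taylor}, $S_L=S_1+S'$ with
\begin{align*}
S_1&=Lf(U^\flat)-df(U^\flat)LU^\flat,\\
S'&=L(a^\flat y)-a^\flat Ly+L(\eps{\mathsf k}y^2+\eps^2{\mathsf r}y^3).
\end{align*}

\noindent{\bf Step 2.} The slow source term. We claim that
\begin{equation}\label{S1}
|S_1|_2\lesssim\nu s^{3/2},\qquad|\dt S_1|_2\lesssim\eps\Lambda_*^2s^{3/2}.
\end{equation}
In case (a), $S_1=\kappa^2d^2f(U^\flat)[U^\flat_t,U^\flat_t]$. So $|S_1|_2\lesssim\eps\kappa^2\Lambda\lesssim\eps\kappa^{7/4}$ and $|\dt S_1|_2\lesssim\eps\kappa^2(\Lambda\kappa^{-1/2}+\Lambda^2)$, which gives \eqref{S1}. In case (b), let $\Upsilon_\pm=U^\flat(t\pm s)-U^\flat(t)$. Then
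$$
S_1=\sum_\pm\int_0^1(1-r)\,d^2f(U^\flat+r\Upsilon_\pm)[\Upsilon_\pm,\Upsilon_\pm]\,{\rm d}r .
$$
By \eqref{s1}, \eqref{s2} and \eqref{L1}, $|\Upsilon_\pm|_2\lesssim s$ and $\eps|\Upsilon_\pm|_\infty\lesssim\min(\eps s\Lambda_*,\nu s^{1/2})$. By \eqref{B3} and $|y_t|_2\lesssim\kappa^{1/2}$, we have $|\dt\Upsilon_\pm|_2\lesssim s^{1/2}$. This proves \eqref{S1}. An integration by parts in time now shows that $S_1$ contributes $O(\nu s^3)$ to \eqref{claim}.

\noindent{\bf Step 3.} The fast source term. We write $S'=S_2+S_3$, where
$$
S_3=2\eps{\mathsf k}\big((\kappa y_t)^2-a^\flat y^2\big)\ \mbox{ in case (a)},\qquad S_3=D_s(\eps{\mathsf k}y^2)\ \mbox{ in case (b)}.
$$
In case (a), the Leibniz rule and \eqref{s2}--\eqref{s6} give $|S_2|\lesssim\eps\kappa\Lambda|Y|$ pointwise. In case (b),
$$
S_2=\sum_\pm\big(a^\flat(t\pm s)-a^\flat(t)\big)y(t\pm s)+D_s(\eps^2{\mathsf r}y^3),
$$
so that $|S_2|_2\lesssim\eps s\Lambda_*\kappa^{3/2}+\eps\kappa^{5/2}$. In both cases $|S_2|_2\lesssim\eps\kappa\Lambda_*s^{3/2}$. As $\kappa|L\zeta_t|_2\leq\|LU\|$, we get $\int S_2L\zeta_t=O(\eps\Lambda_*s^3)$.

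Next, $L\zeta_t=\Sigma+O(\Lambda_*)$ pointwise, where $\Sigma=-a^\flat y_t$ in case (a), by \eqref{zt} and \eqref{s3}, and $\Sigma=D_sy_t$ in case (b). Since $|S_3|_1\lesssim\eps\kappa^3$, only $\int S_3\Sigma$ remains to be estimated. The product $S_3\Sigma$ is a sum of terms $\eps\frac c\kappa Y_1Y_2Y_3$. Here each $Y_j$ is $Y$ or $\overline Y$ evaluated at $t$ or, in case (b), at $t\pm s$, and $|c|\lesssim1$, $|c_t|\lesssim\Lambda_*$. By Lemma \ref{lemNF}, \eqref{s3} and \eqref{s6},
$$
\int S_3\Sigma=\frac{d}{dt}{\mathcal N}+O(\eps\Lambda_*\kappa^3),\qquad|{\mathcal N}|\lesssim\eps\kappa^{7/2}\leq\nu s^3 .
$$
This proves \eqref{claim}. In case (a), $\mfE_L(0)\leq C_0\kappa^3$ by Lemma \ref{lemdata}, and the first estimate of the proposition follows.

\noindent{\bf Step 4.} The initial layer. To use \eqref{claim} in case (b), we need a bound at $t=s$. We show that for $\kappa\leq s\leq1$ and $0\leq t\leq\min(2s,t_*)$,
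\begin{equation}\label{layer}
|U_t(t)-V^s|_2+|\dot g(t)-\dot g(0)|\leq C_0s^{1/2}.
\end{equation}
Let $(\eta,w,\pi)=(\zeta_t,q_t,p_t)$, $(\tilde\eta,\tilde w)=U_t-V^s$ and $\gamma=\tilde w_{|x=0}=\dot g-\dot g(0)$. Set
$$
E=s+\frac12\int\big(a^\flat\tilde\eta^2+\tilde w^2+\kappa^2\eta_t^2\big)+\frac12\sM_0\gamma\cdot\gamma,\qquad\sigma=a^\flat\tilde\eta+\kappa^2\eta_{tt}.
$$
Then $E(0)\leq C_0s$ and $E\lesssim1$. The bound just proved on $\|U_{tt}\|$ gives $|\sigma|_2\leq C_0E^{1/2}$. We have $\eta_t=-\tilde w_x-w^s_x$ and $\pi=\sigma+a^\flat\eta^s+b^\flat w+S_{\dt}$. Using also the time derivative of \eqref{bc}, we find
\begin{align*}
\dot E={}&\frac12\int a^\flat_t\tilde\eta^2-\int\sigma w^s_x+\int\tilde w_xS_{\dt}+\gamma\cdot(\dot\delta\one+\eps\dot G)\\
&+\int\tilde w_x(a^\flat\eta^s+b^\flat w).
\end{align*}
With $\check w=\frac12(w+w^s)$, the last integral equals
$$
-\gamma\cdot(a^\flat\eta^s+b^\flat\check w)_{|x=0}-\int\tilde w(a^\flat\eta^s_x+b^\flat w^s_x)-\int\tilde w(a^\flat_x\eta^s+b^\flat_x\check w).
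$$
By \eqref{St}, $|\int\tilde w_xS_{\dt}|\lesssim\eps\kappa^{1/2}\leq\eps E^{1/2}$. Moreover $|(a^\flat_x,b^\flat_x)|_2\lesssim\eps$ and $|\check w|_\infty\lesssim\Lambda$, while $|\dot\delta|+|\check w_{|x=0}|\leq C_0$ by Proposition \ref{prop1}. With Lemma \ref{lemdata} and \eqref{s5}, this gives
$$
\dot E\leq\big(C_0s^{-1/2}+O(\eps\Lambda)\big)E^{1/2}.
$$
The estimate \eqref{layer} follows by integration, thanks to \eqref{L1}.

\noindent{\bf Step 5.} Conclusion. By \eqref{layer}, \eqref{Dsq} and $|\ddot\delta|\leq C_0$, we have $\mfE_{D_s}(s)\leq C_0s^3$. Hence \eqref{claim} gives $|D_sU(t)|_2\leq C_0s^{3/2}$ in case (b). The same bound holds for $s<\kappa$, because $|U_{tt}|_2\leq C_0\kappa^{-1/2}$. We end with the classical argument of Marchaud. Let $I\subset[0,t_*]$ be an interval with $|I|\leq2$. The means of $U_t$ over $I$ and over either half of $I$ differ by at most $C_0|I|^{1/2}$ in $L^2$. Halving repeatedly towards an endpoint of $I$, we see that the value of $U_t$ at this endpoint is within $C_0|I|^{1/2}$ of its mean over $I$. This proves the second estimate for $|t-t'|\leq2$. For $|t-t'|>2$ it follows from Proposition \ref{prop1}.
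\end{proof}

\section{Sup norm estimates and proof of the main result}\label{sectdisp}

It remains to improve \eqref{B4}. We derive in \S\ref{sectred} a system for
$$
W=(\pi,w):=(p_t,q_t).
$$
Its low frequencies are estimated in \S\ref{sectlow} and its intermediate frequencies in \S\ref{sectmid}. The proof of Theorem \ref{main} is completed in \S\ref{sectend}. The two sides of the object are treated separately, so all functions are now scalar and the subscripts $\pm$ refer to the direction of propagation.

\subsection{A reduced system}\label{sectred}

Fix $\chi\in C_c^\infty((2,3))$ with $\int\chi=1$, and set
$$
J_\lambda u(x)=\int\chi(\xi)u(x+\xi/\lambda)\,{\rm d}\xi,\qquad\Delta_\lambda=J_{2\lambda}-J_\lambda .
$$
Let $\phi\in C_c^\infty((1,3))$ be the primitive of $2\chi(2\,\cdot)-\chi$, so that
$$
\Delta_\lambda u(x_0)=\int u(x)\,\dx\big[\phi(\lambda(x-x_0))\big]\,{\rm d}x .
$$

\begin{lemma}\label{lemBesov}
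For $t\in[0,t_*]$ and $1\leq\lambda\leq1/\kappa$, one has $|J_\lambda w(t,0)|\lesssim1$ and
\begin{equation}\label{Besov}
\Big|\int W(t,x)\,\dx\big[\Xi(\lambda x)\big]\,{\rm d}x\Big|\lesssim|\Xi|_{H^1}\qquad\mbox{for all }\Xi\in H^1_0(\RR^+).
\end{equation}
In particular, $|\Delta_\lambda W|_\infty\lesssim1$.
\end{lemma}

\begin{proof}
Let $s=1/\lambda$. By the Cauchy-Schwarz inequality and an integration by parts, it suffices to find $W^*=(\pi^*,w^*)\in H^1$ such that
$$
|W(t)-W^*|_2+s|W^*_x|_2\lesssim s^{1/2},\qquad|w^*(0)|\lesssim1 .
$$
By \eqref{estz} and \eqref{St}, $|\pi-a^\flat\zeta_t-b^\flat w|_2\lesssim\kappa^{1/2}$. If $t\leq s$, we take $W^*=(a^\flat\eta^s+b^\flat w^s,w^s)$ and use \eqref{layer}, \eqref{s1} and Lemma \ref{lemdata}. If $t>s$, we take for $W^*$ the mean of $W$ over $[t-s,t]$. On this interval $(a^\flat,b^\flat)$ varies by $O(s^{1/2})$ in $L^\infty$, by \eqref{L1}. So $W$ varies by $O(s^{1/2})$ in $L^2$, by \eqref{B3}. Since $W_x=-\dt(q_t,\zeta_t)$, the bound on $W^*_x$ also follows from \eqref{B3}. Finally, $w^*(0)$ is a mean of $\dot g$.
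\end{proof}

The fast part of $\zeta$ produces errors that are bounded only after averaging at scale $\kappa$. We measure them with the norm
$$
|F|_*=\sup_{x\geq0}\frac1\kappa\int_x^{x+\kappa}|F|\leq\min\big(|F|_\infty,\kappa^{-1/2}|F|_2,\kappa^{-1}|F|_1\big).
$$
For $\lambda\leq1/\kappa$ and $X\in\RR$, it satisfies
\begin{equation}\label{star}
\int|F(x)|\,\lambda\,(1+\lambda|x-X|)^{-2}\,{\rm d}x\lesssim|F|_* .
\end{equation}
The characteristic speeds $c^\flat_\pm=\eps q/h^\flat\pm\sqrt{h^\flat}$ have product $-a^\flat$ and sum $b^\flat$. We define
$$
c_\pm(t,x)=\frac1\kappa\int_x^{x+\kappa}c^\flat_\pm(t,x')\,{\rm d}x',\qquad H=(c_++c_-)\pi-c_+c_-w .
$$

\begin{lemma}\label{lemred}
One has $1\lesssim\pm c_\pm\lesssim1$ and $|(\dt c_\pm,\dx c_\pm)|_\infty\lesssim\eps\Lambda$. Moreover,
\begin{equation}\label{red}
w_t+\pi_x=0,\qquad\pi_t+H_x=\kappa^2\pi_{xxt}+\cR,
\end{equation}
with $|\cR|_*\lesssim\eps\Lambda^2$ and $|\pi_t|_\infty\lesssim\kappa^{-1}$.
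\end{lemma}

\begin{proof}
By \eqref{s2} and \eqref{s3}, $|\dt c^\flat_\pm|_\infty+|\dx c^\flat_\pm|_*\lesssim\eps\Lambda$. Together with $a^\flat\geq c_0/2$, this gives the bounds on $c_\pm$, and also $|c_\pm-c^\flat_\pm|\lesssim\eps\kappa\Lambda$. Differentiating $p=f(U)+\kappa^2p_{xx}$ twice in time, we get
$$
\pi_t+aw_x+b\pi_x=\kappa^2\pi_{xxt}+d^2f(U)[U_t,U_t].
$$
As $|W_x|=|U_{tt}|$, this is \eqref{red} with
$$
|\cR|\lesssim\eps\big(\Lambda^2+\kappa\Lambda|U_{tt}|+|y||U_{tt}|+y_t^2\big).
$$
The last two terms in parentheses are $O(\kappa)$ in $L^1$, and $\kappa U_{tt}$ is $O(\kappa^{1/2})$ in $L^2$. So $|\cR|_*\lesssim\eps\Lambda^2$. The bound on $\pi_t$ is in \eqref{s4}.
\end{proof}

Applying $1+\kappa^2\dx^2$ to the second equation of \eqref{red} gives, in the sense of distributions,
\begin{equation}\label{red2}
\pi_t+(1+\kappa^2\dx^2)H_x=(1+\kappa^2\dx^2)\cR+\kappa^4\dx^4\pi_t .
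\end{equation}

\subsection{The low frequencies}\label{sectlow}

On the time scale $1/\eps$, dispersion is a perturbation below the frequency
$$
\lambda_0=\max\big(1,(\eps/\kappa^2)^{1/3}\big)\leq1/\kappa .
$$

\begin{proposition}\label{proplow}
On $[0,t_*]$, one has $|J_{\lambda_0}W|_\infty\lesssim1$.
\end{proposition}

\begin{proof}
If $\lambda_0=1$, this follows from $|W|_2\lesssim1$. Otherwise $\kappa^2\lambda_0^3=\eps$. Let $J=J_{\lambda_0}$ and $\rho_\pm=J\pi-c_\mp Jw$. For a Lipschitz function $c$, one has $|J\dx(cu)-c\,\dx Ju|_\infty\lesssim|c_x|_\infty|u|_\infty$. Using this bound, then \eqref{red2} and \eqref{star}, we get
\begin{align*}
(\dt+c_\pm\dx)\rho_\pm&=J(\pi_t+H_x)+O(\eps\Lambda^2)\\
&=O(\kappa^2\lambda_0^3\Lambda+\kappa^3\lambda_0^4+\eps\Lambda^2)=O(\eps\Lambda^2).
\end{align*}
At $t=0$, $\rho_\pm=O(1)$ by Lemma \ref{lemdata}. The backward characteristics of $c_-$ reach $t=0$, so $\rho_-=O(1)$ by \eqref{B4}. Those of $c_+$ reach $t=0$ or $x=0$. At $x=0$, we have $\rho_+=\rho_-+(c_+-c_-)Jw=O(1)$ by Lemma \ref{lemBesov}. Hence $\rho_+=O(1)$ as well.
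\end{proof}

\subsection{The intermediate frequencies}\label{sectmid}

The bound $|\Delta_\lambda W|_\infty\lesssim1$ cannot be summed over dyadic $\lambda$. The next proposition improves it on average in time.

\begin{proposition}\label{propmid}
Let $\lambda_0\leq\lambda\leq1/\kappa$ and $e_\lambda=\kappa\lambda+(\lambda_0/\lambda)^3$. Then
$$
\eps\int_0^{t_*}|\Delta_\lambda W|_\infty\,{\rm d}t\lesssim e_\lambda^{1/40}.
$$
\end{proposition}

\begin{remark}
Right-going waves are followed forward in time and left-going waves backward in time. Both then move away from the object, so the transmission conditions play no role in the proof.
\end{remark}

\begin{proof}
It suffices to estimate $\Delta_\lambda\pi-c_\mp\Delta_\lambda w$ for both signs. We use only \eqref{B4}, \eqref{Besov} and Lemma \ref{lemred}. These are invariant under $(t,w,c_\pm)\mapsto(t_*-t,-w,-c_\mp)$, which exchanges the two signs. We may therefore consider only $\rho=\Delta_\lambda\pi-c_-\Delta_\lambda w$. Let $N\geq1$, and let $I\subset[0,t_*]$ be an interval of length $|I|=N/(\kappa^2\lambda^3)$, with right endpoint $t_1$. We shall prove that
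\begin{equation}\label{onI}
\int_I|\rho|_\infty\,{\rm d}t\lesssim N^{-1/8}|I|+N^4e_\lambda\int_I\Lambda^2 .
\end{equation}

\noindent{\bf Step 1.} Reduction to an Airy equation. Fix $t_0\in I$ and $x_0\geq0$. Let $X$ solve $\dot X=c_+(t,X)$ on $[t_0,t_1]$, with $X(t_0)=x_0$. Set
$$
\bar c_\pm(t)=c_\pm(t,X(t)),\qquad d_\pm=\frac{\bar c_\pm^2}{\bar c_+-\bar c_-},\qquad u_\pm=\pi-\bar c_\mp w,
$$
and
$$
\bar H=(\bar c_++\bar c_-)\pi-\bar c_+\bar c_-w=d_+u_+-d_-u_- .
$$
Then $|\frac{d}{dt}\bar c_\pm|\lesssim\eps\Lambda$ and $|H-\bar H|\lesssim\eps\Lambda^2|x-X|$. By \eqref{red} and \eqref{red2},
$$
(\dt+\bar c_\pm\dx)u_\pm+\kappa^2\dx^3(d_+u_+-d_-u_-)=\cF_\pm,
$$
where
$$
\cF_\pm=(1+\kappa^2\dx^2)\big(\cR-\dx(H-\bar H)\big)+\kappa^4\dx^4\pi_t-w\frac{d}{dt}\bar c_\mp .
$$
To remove the coupling, we set $\gamma=-d_-/(\bar c_+-\bar c_-)$ and $u=u_++\gamma\kappa^2\dx^2u_-$. With ${\mathcal P}=\dt+\bar c_+\dx+\kappa^2d_+\dx^3$, we obtain
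\begin{equation}\label{airy}
{\mathcal P}u=\cF_++\gamma\kappa^2\dx^2\cF_-+\dot\gamma\kappa^2\dx^2u_-+\gamma\kappa^4\dx^5(d_+u_--\bar H).
\end{equation}

\noindent{\bf Step 2.} The test function. Let $\Psi(\theta,\xi)$ solve $\partial_\theta\Psi+\partial_\xi^3\Psi=0$ on $\RR$, with $\Psi(0,\cdot)=\phi$. Its Sobolev norms are constant. Three integrations by parts in its Fourier representation give
\begin{equation}\label{Psi}
|\partial_\xi^k\Psi(\theta,\xi)|\leq C_k(1+|\theta|)^3(1+|\xi|)^{-3}.
\end{equation}
Fix a smooth function $\vartheta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. We define
$$
\theta(t)=\kappa^2\lambda^3\int_{t_0}^td_+,\qquad\xi=\lambda(x-X(t)),\qquad\Phi=\dx\big[\vartheta(\lambda x)\Psi(\theta(t),\xi)\big].
$$
Since $0\leq\theta\lesssim N$, we have $|\dx^k\Phi|\lesssim N^3\lambda^{k+1}(1+|\xi|)^{-3}$ for $k\leq6$. We test \eqref{airy} against $\Phi$ and move all the space derivatives of the right-hand side onto $\Phi$. There is no boundary term. By \eqref{star} and $\kappa\lambda\leq1$,
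\begin{equation}\label{err1}
\Big|\int({\mathcal P}u)\Phi\Big|\lesssim N^3\big(\eps\Lambda^2+\kappa^3\lambda^4\Lambda\big).
\end{equation}

As ${\mathcal P}[\Psi(\theta,\xi)]=0$, each term of ${\mathcal P}\Phi$ contains a derivative of $\vartheta$ and is supported in $\{\lambda x\leq1\}$. On this set, $1-\xi\geq\lambda X\gtrsim\varrho$, where $\varrho=\lambda(t-t_0)$. Moreover $\theta\lesssim(\kappa\lambda)^2\varrho$, and $\phi(\xi)=0$ for $\xi\leq1$. Integrating $\partial_\theta\Psi=-\partial_\xi^3\Psi$ from $0$ to $\theta$ and using \eqref{Psi}, we get on this set
$$
|\partial_\xi^k\Psi|\lesssim N^3(\kappa\lambda)^2(1+\varrho)^{-2}\qquad(k\leq6).
$$
Consequently
\begin{equation}\label{err2}
\Big|\int u\,{\mathcal P}\Phi\Big|\lesssim N^3(\kappa\lambda)^2\lambda(1+\varrho)^{-2}\Lambda .
\end{equation}

We integrate the identity $\frac{d}{dt}\int u\Phi=\int({\mathcal P}u)\Phi+\int u\,{\mathcal P}\Phi$ over $[t_0,t_1]$. By \eqref{Besov}, $\int(u-u_+)\Phi=O(\kappa^2\lambda^2)$ at all times. At $t=t_0$, we have $\int u_+\Phi=\rho(t_0,x_0)$. Hence
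\begin{equation}\label{repr}
\Big|\rho(t_0,x_0)-\int(u_+\Phi)(t_1,x)\,{\rm d}x\Big|\lesssim{\mathcal D}(t_0),
\end{equation}
where ${\mathcal D}(t_0)$ is the sum of $\kappa^2\lambda^2$ and of the integrals over $[t_0,t_1]$ of the right-hand sides of \eqref{err1} and \eqref{err2}. It does not depend on $x_0$. Since $(\eps+\kappa^3\lambda^4)|I|\leq Ne_\lambda$,
\begin{equation}\label{errD}
\int_I{\mathcal D}(t_0)\,{\rm d}t_0\lesssim N^4e_\lambda\int_I\Lambda^2 .
\end{equation}

\noindent{\bf Step 3.} Almost orthogonality. Choose measurably a point $x_0(t_0)$ and a sign $\varsigma(t_0)$ such that $\varsigma\rho(t_0,x_0)\geq\frac12|\rho(t_0)|_\infty$. Let $X_{t_0}$ be the corresponding characteristic, and let $\theta_{t_0}$ and $\xi_{t_0}$ be the values of $\theta(t_1)$ and $\lambda X_{t_0}(t_1)$. By \eqref{Besov} at time $t_1$,
\begin{equation}\label{TT}
\Big|\int_I\varsigma\int(u_+\Phi)(t_1,x)\,{\rm d}x\,{\rm d}t_0\Big|\lesssim|\Xi_1|_{H^1(\RR)}+|\Xi_2|_{H^1(\RR)},
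\end{equation}
where $\Xi_j=\int_I\varsigma_j(t_0)\Psi(\theta_{t_0},\cdot-\xi_{t_0})\,{\rm d}t_0$, with the bounded weights $\varsigma_1=\varsigma$ and $\varsigma_2=\varsigma\,\bar c_-(t_1)$. By Plancherel's theorem,
$$
|\Xi_j|_{H^1}^2\lesssim\int_I\int_I\big|{\mathcal K}(\theta_{t_0}-\theta_{t_0'},\xi_{t_0}-\xi_{t_0'})\big|\,{\rm d}t_0\,{\rm d}t_0',
$$
with
$$
{\mathcal K}(\theta,\xi)=\int_\RR e^{i\theta k^3-i\xi k}(1+k^2)|\widehat\phi(k)|^2\,{\rm d}k .
$$
Van der Corput's lemma gives $|{\mathcal K}|\lesssim(1+|\theta|)^{-1/3}$, and an integration by parts gives $|{\mathcal K}|\lesssim(1+|\theta|)/(1+|\xi|)$. Together, these bounds imply $|{\mathcal K}|\lesssim(|\theta|+|\xi|)^{-1/4}$.

Let $t_0<t_0'$. By Gronwall's lemma and \eqref{L1}, $|X_{t_0}-X_{t_0'}|\lesssim|\xi_{t_0}-\xi_{t_0'}|/\lambda$ on $[t_0',t_1]$. The function $c_+^2/(c_+-c_-)$ is $\gtrsim1$, and its space derivative is $O(\eps\Lambda)$. Splitting the integral that defines $\theta_{t_0}$ at $t_0'$, we deduce that
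$$
N\,\frac{|t_0-t_0'|}{|I|}=\kappa^2\lambda^3|t_0-t_0'|\lesssim|\theta_{t_0}-\theta_{t_0'}|+(\kappa\lambda)^2|\xi_{t_0}-\xi_{t_0'}| .
$$
It follows that $|\Xi_j|_{H^1}^2\lesssim N^{-1/4}|I|^2$. With \eqref{repr}, \eqref{errD} and \eqref{TT}, this proves \eqref{onI}.

\noindent{\bf Step 4.} Conclusion. We divide $[0,t_*]$ into intervals of length $|I|$ and one shorter interval. On the latter we use $|\rho|_\infty\lesssim1$ and $\eps|I|\leq Ne_\lambda$. By \eqref{onI} and \eqref{B4},
$$
\eps\int_0^{t_*}|\rho|_\infty\,{\rm d}t\lesssim N^{-1/8}+N^4e_\lambda .
$$
It remains to take $N=(2/e_\lambda)^{1/5}\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sectend}

\noindent{\bf Step 1.} Improvement of \eqref{B4}. Let $\lambda_j=2^j\lambda_0$, and let $n$ be the first index with $\lambda_n>1/\kappa$. We write
$$
W=J_{\lambda_0}W+\sum_{j<n}\Delta_{\lambda_j}W+(W-J_{\lambda_n}W).
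$$
The first term is $O(1)$ by Proposition \ref{proplow}. The last one is $O(\kappa^{1/2}|W_x|_2)=O(1)$ by \eqref{B2}. Since $\eps t_*\leq T$, Lemma \ref{lemBesov} and Proposition \ref{propmid} give
$$
\eps\int_0^{t_*}|\Delta_{\lambda_j}W|_\infty^2\lesssim\min\big(T,e_{\lambda_j}^{1/40}\big)\leq T^{1/2}e_{\lambda_j}^{1/80}.
$$
The sum $\sum_{j<n}e_{\lambda_j}^{1/160}$ is bounded by an absolute constant. By Minkowski's inequality,
\begin{equation}\label{B4bis}
\eps\int_0^{t_*}\Lambda^2\lesssim T^{1/2}.
\end{equation}

\noindent{\bf Step 2.} Closing the bootstrap. Writing $\zeta=\zeta^\flat+y$, we see that the left-hand side of \eqref{B1} is $O(\eps\int_0^{t_*}\Lambda+\eps\kappa^{1/2})=O(\nu)$. We first choose $K$ equal to four times the largest constant $C_0$ in Lemma \ref{lemdata} and Propositions \ref{prop1} and \ref{prop2}. We then choose $\nu$ so small that all the above arguments apply and that \eqref{B1} holds with $r_0/2$. Finally, we choose $T$ so that \eqref{B4bis} gives \eqref{B4} with $\nu^2/2$.

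The bounds \eqref{B1}--\eqref{B4} hold for small $t_*$, and they imply the same bounds with halved right-hand sides. Their best constants depend continuously on $t_*$, because the solution is smooth in time. They therefore hold for all $t_*<T^*$ with $t_*\leq T/\eps$. The blow-up criterion of \S\ref{secteq} gives $T^*>T/\eps$. The estimates \eqref{est1} and \eqref{est2} follow from \eqref{B2}, \eqref{s1} and \eqref{B4}.

\noindent{\bf Step 3.} The case $\eps\kappa>\nu^4$. Now $\nu$ is fixed and $\eps,\kappa>\nu^4$. On a ball of fixed radius around the data, we have $h,a,h_{\rm w}\geq c_0/2$, and the vector field of the ODE of \S\ref{secthalf} is bounded with its derivatives, uniformly in these parameters. So the solution stays in this ball, with bounded time derivatives, on an interval $[0,T']$ that depends only on $M$, $c_0$, $\ell$ and $h_{\rm eq}$. By \eqref{res}, $p_t$ is bounded there too. Replacing $T$ by $\min(T,\nu^4T')$ ends the proof.\qed

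\section{The non dispersive limit and optimality}\label{sectlim}

In this section $\eps$, $\tau_{\rm buoy}$ and the data are fixed, and $(U^\kappa,Z^\kappa)$ denotes the solution. We pass to the limit $\kappa\to0$ in \S\ref{sectconv}. We discuss the time scale in \S\ref{sectsharp} and the Lipschitz norm in \S\ref{sectLip}.

\subsection{Convergence to the shallow water model}\label{sectconv}

We call \emph{strong shallow water solution} on $[0,t_1]$ a solution of \eqref{BA}, \eqref{trans}, \eqref{ODE} with $\kappa=0$ such that
$$
U\in L^\infty(0,t_1;H^1),\qquad U_t,U_x\in L^2(0,t_1;L^\infty),\qquad Z\in C^1([0,t_1]),
$$
and such that $h$, $a$ and $h_{\rm w}$ have positive lower bounds.

\begin{theorem}\label{theolim}
Strong shallow water solutions are determined by their initial data. Under the assumptions of Theorem \ref{main}, there is such a solution on $[0,T/\eps]$, and $(U^\kappa,Z^\kappa)$ converges to it locally uniformly on $[0,T/\eps]\times\overline\cE$ as $\kappa\to0$.
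\end{theorem}

\begin{proof}
{\bf Step 1.} Uniqueness. In this step, constants may depend on the two solutions being compared. Let $\eta,w,\pi,\gamma,d$ be the differences of their values of $\zeta,q,f(U),g,\delta$. We evaluate $a,b,h,\sM$ on the first solution. Then $\pi=a\eta+bw+S$ with $S=O(\eta^2+w^2)$. Since $\partial_\zeta(\zeta+{\mathfrak G})=a/h$ when $\kappa=0$, the equations \eqref{ODE} give
$$
\sM\dot\gamma+\pi/h=O(|\gamma|+|d|+|\eta|^2)\quad\mbox{at }x=0 .
$$
We perform the computation of Lemma \ref{lemnrj} on each side of the object, with the weight $1/h(t,0)$. The terms $\gamma\cdot\pi/h$ cancel, so that
$$
E=\frac12\int\frac{a\eta^2+w^2}{h(t,0)}+\frac12\sM\gamma\cdot\gamma+d^2
$$
satisfies $\dot E\leq m(t)E+C|\gamma||\eta(t,0)|^2$ for some $m\in L^1(0,t_1)$. The last term is at most $C(|\gamma|^3+|\eta(t,0)|^3)$, and $|\eta(t,0)|^3\leq C|\eta_x|_\infty|\eta|_2^2$. By Gronwall's lemma, $E=0$.

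\noindent{\bf Step 2.} Convergence. By \eqref{est1} and \eqref{sys}, $(p^\kappa,q^\kappa)$ is bounded in $L^\infty_tH^1_x$. By \eqref{est2}, its time derivative is bounded in $L^2_tL^\infty_x$. As in \eqref{estz}, $p^\kappa-f(U^\kappa)\to0$ uniformly. The map $(\zeta,q)\mapsto(f,q)$ is a diffeomorphism on $\{h>0,\,a>0\}$, since for fixed $q$ this set is an interval on which $f$ increases. By Ascoli's theorem, $(U^\kappa,Z^\kappa)$ converges locally uniformly along a subsequence. We can pass to the limit in \eqref{sys} and \eqref{bc0}. In the limit, $\dt(f(U),q)\in L^2_tL^\infty_x$. Hence $U_t$ and $\dx(f(U),q)=-(q_t,\zeta_t)$ belong to the same space. The limit is thus a strong solution, and the whole family converges by Step 1.
\end{proof}

\subsection{Optimality of the time scale}\label{sectsharp}

\begin{proposition}\label{propsharp}
There are $M,c_0,T_1>0$ such that for every $\eps\in(0,1]$, some smooth data satisfying \eqref{trans} and \eqref{hyp} have the following property. There is no sequence $\kappa\to0$ along which the solutions exist on $[0,T_1/\eps]$ and satisfy \eqref{est1} and \eqref{est2} there, with a uniform constant and uniform positive lower bounds on $h$, $a$ and $h_{\rm w}$.
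\end{proposition}

\begin{remark}
This statement concerns the uniform estimates. It does not say that the solution ceases to exist for a fixed $\kappa>0$.
\end{remark}

\begin{proof}
Let $\varphi^{\rm in}\in C_c^\infty((\ell,\infty))$ be nonzero with values in $[0,1]$, and set $T_1=1/\max(-\dx\varphi^{\rm in})$. Let $\varphi$ solve $\varphi_t+(1+\eps\varphi)\varphi_x=0$ with this initial value. For $t<T_1/\eps$, the simple wave
$$
h=(1+\eps\varphi/3)^2,\qquad q=\tfrac23h\varphi,\qquad Z=0
$$
solves the problem with $\kappa=0$, and $a=(1+\eps\varphi)(1-\eps\varphi/3)\geq2/3$. We take its initial value as data. If the uniform bounds held, the proof of Theorem \ref{theolim} would give a strong solution on $[0,T_1/\eps]$, equal to this wave for $t<T_1/\eps$. But $|q_t|_\infty\geq\frac23|\varphi_x|_\infty\geq\frac23(T_1-\eps t)^{-1}$, which is not square integrable.
\end{proof}

\subsection{Failure of the uniform Lipschitz bound}\label{sectLip}

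The last result shows that Theorem \ref{main} cannot be proved by checking the $W^{1,\infty}$ assumption of \cite[Theorem 3.4]{BL}. The cause is a resonance that occurs when the fluid flows towards the object.

\begin{proposition}\label{noLip}
Fix $\eps\in(0,1]$. Let $\zeta^{\rm in}=0$ and $Z^{\rm in}=(0,0,\frac1{2\ell})$. Let $q^{\rm in}\in C_c^\infty(\overline\cE)$ be odd, with $|q^{\rm in}|\leq\frac12$ and $q^{\rm in}=-\frac12$ near $x=\ell$. Then for every $t_1\in(0,T/\eps]$,
$$
\lim_{\kappa\to0}\ \sup_{0\leq t\leq t_1}|\dx U^\kappa(t)|_\infty=\infty .
$$
\end{proposition}

\begin{proof}
Suppose that $\dx U^\kappa$ is bounded along a sequence $\kappa\to0$. By \eqref{est1} and \eqref{res}, so is $\dt U^\kappa$. By \eqref{Gam}, $\ddot g$ is then bounded too. Moreover, $\dot g(0)$ tends to the value given by \eqref{ODE} with $\kappa=0$. This value is $m\one$, with
$$
m=-\frac{\eps\ell}{\tau(0)^2_{|\kappa=0}}\Big(\frac{\beta(0)}{4\ell^2}+\frac18\Big)\neq0 .
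$$
We work on one side of the object, in the variables of \S\ref{secthalf}. Along a subsequence, $\kappa^{-1}\big(U^\kappa(\kappa t,\kappa x)-(0,-\frac12)\big)$ converges locally uniformly to a Lipschitz function $(\eta,w)$ on $[0,\infty)^2$. This limit vanishes at $t=0$, satisfies $w(t,0)=mt$, and solves
$$
\eta_t+w_x=0,\qquad(1-\dx^2)w_t+\dx(a_0\eta-\eps w)=0,\qquad a_0=1-\eps^2/4 .
$$
For $\Re\sigma>0$, its Laplace transform in time is bounded in $x$ and satisfies
$$
\sigma\widehat\eta=-\widehat w_x,\qquad(a_0+\sigma^2)\widehat w_{xx}+\eps\sigma\widehat w_x=\sigma^2\widehat w,\qquad\widehat w(\sigma,0)=m/\sigma^2 .
$$
For real $\sigma>0$, the only bounded solution is given by
$$
\widehat\eta(\sigma,x)=\frac{m}{\sigma^2c(\sigma)}\,e^{-\sigma x/c(\sigma)},\qquad c(\sigma)=\sqrt{1+\sigma^2}-\frac\eps2 .
$$
The function $c$ is holomorphic and has no zero in $\{\Re\sigma>0\}$, so the formula holds in this half-plane. Since $\eta$ is Lipschitz,
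$$
\frac{|m|}{|\sigma||c(\sigma)|^2}=|\dx\widehat\eta(\sigma,0)|\leq\frac{C}{\Re\sigma}.
$$
For $\sigma=i\sqrt{a_0}+r$ with $r\to0^+$, one has $c(\sigma)=O(r)$, which is a contradiction.
\end{proof}

\end{document}
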